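\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The $S$-arithmetic quantitative Oppenheim theorem]{A short proof of the $S$-arithmetic quantitative Oppenheim theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Han, Lim and Mallahi-Karai. Let $q$ be an irrational isotropic form on $\QQ_S^n$, where either $n\ge5$, or $n=4$ and $q$ is split at no place. Then the number of $S$-integral vectors in a large dilate of a set $\Omega$ at which $q$ takes values in a given $S$-interval is asymptotic to the corresponding volume. The prime $2$ may belong to $S$.

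The only deep input is the classification of measures invariant under unipotent groups. One stopping-time argument replaces the $S$-arithmetic Dani--Margulis theorem. The cusp is controlled by measuring the set of isotropic vectors that lie close to both a subspace and its orthogonal complement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-degenerate indefinite real quadratic form in $n\ge 3$ variables takes a dense set of values on $\ZZ^n$, unless it is a multiple of a rational form. This is the Oppenheim conjecture, which Margulis \cite{Mar} proved by studying unipotent flows on the space of lattices. The present paper concerns the counting version of this statement, at several places at once.

\subsection{The quantitative Oppenheim conjecture}
One expects the number of integral vectors $v$ in a large ball with $a<q(v)<b$ to be asymptotic to the volume of the region that these conditions define. Dani and Margulis \cite{DM} obtained the lower bound. Eskin, Margulis and Mozes \cite{EMM} obtained the upper bound in all signatures except $(2,1)$ and $(2,2)$, where it can fail. The argument has two parts: an equidistribution theorem for bounded functions on the space of lattices, and a moment bound for a function $\alpha$ that measures height in the cusp. For real forms with $n\geq5$ there is also a Fourier-analytic approach \cite{BGHM}. For a recent treatment of signature $(2,2)$ under a Diophantine condition, see \cite{KO}.

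\subsection{The $S$-arithmetic setting}
Let $S=\{\infty\}\cup S_f$, where $S_f$ is a finite set of primes. Put $\QQ_S=\prod_{p\in S}\QQ_p$, with $\QQ_\infty=\RR$, and embed $\ZZ_S=\ZZ[1/p:p\in S_f]$ diagonally. Haar measures give volume one to $[0,1]$ and to $\ZZ_p$.

A \emph{form} on $\QQ_S^n$ is a tuple $q=(q_p)_{p\in S}$ of quadratic forms, which we always take to be non-degenerate and isotropic. It is \emph{irrational} if no rational form $q_0$ satisfies $q_p\in\QQ_pq_0$ for all $p\in S$. It is \emph{non-exceptional} if $n\ge5$, or if $n=4$ and no $q_p$ is split, that is, a sum of two hyperbolic planes.

Borel and Prasad \cite{BP} extended Margulis' theorem to this setting. Han, Lim and Mallahi-Karai \cite{HLM} proved the counting theorem for non-exceptional forms when $2\notin S$, and Han \cite{Han} treated almost all exceptional forms. The proof in \cite{HLM} carries the machinery of \cite{DM} and \cite{EMM} over to $\QQ_S$. It is the only earlier proof that we know of, and our aim is to give a simpler one.

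\subsection{Statement of results}
For $\tau\in\QQ_S^\times$ put $|\tau|=\prod_p|\tau_p|_p$. We write $\tau\succeq1$ if $|\tau_p|_p\ge1$ for all $p\in S$, and $\tau\to\infty$ if $|\tau_p|_p\to\infty$ for all $p\in S$. Given $\Omega\subset\QQ_S^n$ and $I\subset\QQ_S$, let
\[
\mathbf N(\tau)=\card\{v\in\ZZ_S^n\cap\tau\Omega:q(v)\in I\},\qquad
\mathbf V(\tau)=\vol\{v\in\tau\Omega:q(v)\in I\}.
\]
Let $\sigma=\prod_p|dv/dq_p|$ be the Leray measure on the cone
$\CC=\prod_p\{v\ne0:q_p(v)=0\}$. It is written out in \eqref{eq:measures}.

\begin{theorem}\label{main}
Let $q$ be an irrational non-exceptional form on $\QQ_S^n$. Let $\Omega\subset\QQ_S^n$ and $I\subset\QQ_S$ be bounded Borel sets with $\sigma(\partial\Omega)=0$ and $\vol(\partial I)=0$. Then
\[
\lim_{\tau\to\infty}\frac{\mathbf N(\tau)}{|\tau|^{n-2}}
=\lim_{\tau\to\infty}\frac{\mathbf V(\tau)}{|\tau|^{n-2}}
=\sigma(\Omega)\vol(I).
\]
\end{theorem}

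\begin{remark}\label{rem:HLM}
This contains the main theorem of \cite{HLM}, Theorem 1.5 there, with the constant $\lambda(q,\Omega)=\sigma(\Omega)>0$. In that paper $I$ is a product of intervals and $\Omega=\prod_p\Omega_p$, where $\Omega_p$ consists of the vectors whose norm is at most a positive continuous function $\rho_p$ of their direction. Dilation by an $S$-time $(T_p)$ corresponds to $\tau_\infty=T_\infty$ and $\tau_p=T_p^{-1}$ for $p\in S_f$. (If negative real scalars are admitted in the dilation, first symmetrize $\Omega_\infty$.)

The dilates of $\partial\Omega_\infty$ are pairwise disjoint, so homogeneity shows that this set is null in the cone. At a finite place, the proof of \cite[Proposition 1.2]{HLM} tacitly takes $\rho_p$ to have values in $p^\ZZ$. Then $\Omega_p$ is compact and open, and has empty boundary. Some such convention is needed: Section \ref{sec:example} shows that the asymptotic formula can fail for a continuous real-valued $\rho_p$.
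\end{remark}

Let $G=\SL_n(\QQ_S)$, $\Gamma=\SL_n(\ZZ_S)$ and $X=G/\Gamma$, and let $\mu$ be the invariant probability measure on $X$. Section \ref{sec:forms} defines diagonal elements $a_\tau$ of $\SO(q)$ and the unipotent group $U=\{u(r):r\in Y\}$ that they expand, where $Y\cong\QQ_S^{n-2}$. Section \ref{sec:lattices} defines the proper function $\alpha:X\to[1,\infty)$. We deduce Theorem \ref{main} from the following two statements.

\begin{theorem}\label{moment}
Let $q$ be non-exceptional, let $0<s<2$, and let $B\subset Y$ be compact. Then
\[
\sup_{\tau\succeq1}\int_B\alpha(a_\tau u(r)\Gamma)^s\,dr<\infty .
\]
\end{theorem}

\begin{theorem}\label{equi}
Let $q$ be irrational and non-exceptional. If $\omega\in C_c(Y)$ and $\phi$ is a continuous function on $X$ with $|\phi|\ll\alpha$, then
\[
\lim_{\tau\to\infty}\int_Y\phi(a_\tau u(r)\Gamma)\,\omega(r)\,dr=\int_X\phi\,d\mu\int_Y\omega(r)\,dr .
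\]
\end{theorem}

The division into these two statements comes from \cite{EMM} and \cite{HLM}. Like those papers, we rely on Ratner's measure classification (Theorem \ref{ratner} below). Everything else that we quote is classical, and no result of \cite{HLM} is assumed. The proof is shorter for three reasons.

First, no uniform version of Ratner's theorem is needed. The set of limit measures in Theorem \ref{equi} is stable under the $a_\tau$, and $a_\tau^{-1}$ contracts every $U$-fixed vector of a representation towards an $\SO(q)$-fixed one. So we only have to avoid small neighbourhoods of $\SO(q)$-fixed vectors. Over a compact part of $X$, such a neighbourhood contains at most one lattice vector. This removes the analysis of self-intersections, the induction on the dimension of singular subgroups, and the induction on the set of places in \cite[\S6]{HLM}.

Second, the contraction estimate behind Theorem \ref{moment} follows from a direct geometric argument, valid at every place and in every exterior power (Lemma \ref{local}). It does not use the classification of $p$-adic forms.

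Third, we average over $U$ instead of a maximal compact subgroup. The passage to counting then becomes a change of variables. Cartan decompositions, Witt's theorem over $\ZZ_p$ and the cone integrals of \cite[\S4]{HLM} are not needed.

\begin{remark}
Several ideas are borrowed. Proposition \ref{avoid} is a simple instance of the linearization method of \cite{DM}. Shah \cite{Sh} applied that method to expanding translates in the real case, and Lemma \ref{expand} is a form of his expansion lemma. Richard and Zamojski \cite{RZ} use related inequalities to shorten linearization over $\QQ_S$, for translates of pieces of reductive orbits. Playing the diagonal group against the singular set is in the spirit of Mozes \cite{Mo}. The function $F$ of Section \ref{sec:moment} is the weighted sum of \cite{EMM}, replaced by a maximum as in Benoist and Quint \cite{BQ}. Contraction inequalities for unipotent averages appear, for instance, in \cite{Shi,SS,KO}. The projection to real lattices in Section \ref{sec:lattices} is taken from \cite{HLM}.
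\end{remark}

Implied constants may depend on $q$ and on fixed sets, bases and test functions, but never on $\tau$.

\section{Preliminaries}

\subsection{Norms and polynomials}
We give $\RR^n$ and its exterior powers the Euclidean norm. We give $\QQ_p^n$ and its exterior powers the maximum norm, which is invariant under $\mathrm{GL}_n(\ZZ_p)$. Any other vector space carries the maximum norm in a fixed basis. On a product $W=\prod_{p\in S}W_p$ we put $\|w\|=\max_p\|w_p\|$.

A \emph{cube} in $\QQ_p^k$ is a translate of a dilate of $\ZZ_p^k$, or of $[-1,1)^k$ when $p=\infty$. A \emph{box} in $\QQ_S^k$ is a product of cubes.

\begin{lemma}\label{poly}
Fix $k$, $d$ and $W$. There is a function $\eta$ with values in $[0,1]$, tending to $0$ at $0$, such that
\[
\vol\{r\in Q:\|P(r)\|<\eps\sup\nolimits_Q\|P\|\}\le\eta(\eps)\vol(Q)
\]
for every box $Q\subset\QQ_S^k$ and every polynomial map $P=(P_p):\QQ_S^k\to W$ of degree at most $d$. The same holds for cubes at a single place.
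\end{lemma}

\begin{proof}
Pass to a place that realizes the supremum, and rescale. We may then assume that there is one place, that $Q$ is the unit cube, and that $\sup_Q\|P\|=1$. Such polynomials form a compact set. If the lemma failed, there would be $P_j\to P\neq0$ and $\eps_j\to0$ with $\vol(Q\cap\{\|P_j\|<\eps_j\})$ bounded below. The zero set of $P$ would then have positive measure, which is impossible.
\end{proof}

\subsection{Quadratic forms}\label{sec:forms}
Put $\langle v,v'\rangle=q(v+v')-q(v)-q(v')$. At each place, any non-zero isotropic vector $e$ has an isotropic partner $e'$ with $\langle e,e'\rangle=1$. A choice of such a pair at every place is called a \emph{frame}. Theorems \ref{moment} and \ref{equi} are asserted for every frame.

Let $Y=\prod_pY_p$ be the orthogonal complement of $e$ and $e'$. We write $v=xe+y+ze'$, with $y\in Y$, as $(x,y,z)$. Then
\[
x=\langle v,e'\rangle,\qquad z=\langle v,e\rangle,\qquad q(v)=xz+q(y).
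\]
If $n=4$ and $q$ is non-exceptional, each $Y_p$ is anisotropic. For $\tau\in\QQ_S^\times$ and $r\in Y$ define elements of $\SO(q)$ by
\[
a_\tau(x,y,z)=(\tau x,\,y,\,z/\tau),\qquad
u(r)(x,y,z)=\bigl(x+\langle y,r\rangle-zq(r),\;y-zr,\;z\bigr).
\]
They satisfy $u(r)u(r')=u(r+r')$ and $a_\tau u(r)a_\tau^{-1}=u(\tau r)$. The same notation is used at a single place.

The vectors
\[
\xi(r)=u(-r)e'=(-q(r),r,1)
\]
are isotropic, and at each place they span $\QQ_p^n$. The map $(z,r)\mapsto z\xi(r)$ gives coordinates on the \emph{chart} $\CC\cap\{z\in\QQ_S^\times\}$. Normalize Haar measure on $Y$ so that $dv=dx\,dy\,dz$, and put $\zeta=q(v)$. Where $z$ is invertible,
\begin{equation}\label{eq:measures}
dv=|z|^{-1}\,dy\,dz\,d\zeta,\qquad d\sigma=|z|^{-1}\,dy\,dz=|z|^{n-3}\,dz\,dr .
\end{equation}

\subsection{Representations of orthogonal groups}
Let $W$ be a finite-dimensional algebraic representation of $\SO(q_p)$. By complete reducibility $W=W^0\oplus W^1$, where $W^0$ is the space of fixed vectors and $W^1$ is invariant. We write $w=w^0+w^1$ accordingly. A vector has \emph{weight} $k\in\ZZ$ if each $a_\tau$ multiplies it by $\tau^k$. Let $w^+$ be the sum of the components of $w$ of positive weight.

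\begin{lemma}\label{expand}
Let $B\subset Y_p$ be a cube.
\begin{enumerate}
\item[(a)] If $w$ is fixed by every $u(r)$, then $w^1$ involves only positive weights.
\item[(b)] For $w\in W^1$ and $|\tau|_p\ge1$ we have $\sup_{r\in B}\|a_\tau u(r)w\|\gg|\tau|_p\|w\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r\in Y_p$ with $q(r)\ne0$. The orthogonal Lie algebra of the span of $e,r,e'$ is a copy of $\mathfrak{sl}_2$, with torus $\{a_\tau\}$ and positive root group $u(\QQ_pr)$. For this copy, $w^1$ is a sum of highest weight vectors. So its weights are non-negative, and its component of weight zero is killed by the whole copy. As $r$ varies, these copies generate $\mathfrak{so}(q_p)$. Hence that component lies in $W^0\cap W^1=0$.

(b) Suppose that $w\in W^1$ is non-zero and that the polynomial $(u(r)w)^+$ vanishes on $B$, hence identically. The span of the vectors $u(r)w$ is invariant under a unipotent group, so it contains a non-zero vector $w'$ fixed by that group. Then $(w')^+=0$, contrary to (a). Therefore $\sup_B\|(u(r)w)^+\|$ is a norm on $W^1$. It remains to note that $\|a_\tau w'\|\gg|\tau|_p\|(w')^+\|$ for all $w'\in W$.
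\end{proof}

If $W$ is a representation of $\SL_n$ defined over $\QQ$, we decompose $W(\QQ_S)$ into $W^0\oplus W^1$ place by place. Irrationality enters the proof only through the next lemma.

\begin{lemma}\label{irrational}
If $q$ is irrational and $w\in W(\QQ)$ is not fixed by $\SL_n$, then $w^1\ne0$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subsetneq\mathfrak{sl}_n(\QQ)$ be the annihilator of $w$. If $w^1=0$, then $\mathfrak p\otimes\QQ_p\supset\mathfrak{so}(q_p)$ for all $p\in S$. The $\mathfrak{so}(q_p)$-module $\mathfrak{sl}_n/\mathfrak{so}(q_p)$ is irreducible, being the space of harmonic quadratic polynomials. So $\mathfrak p\otimes\QQ_p=\mathfrak{so}(q_p)$. The space of $\mathfrak p$-invariant rational quadratic forms therefore becomes $\QQ_pq_p$ after extension of scalars to $\QQ_p$. It is spanned by one form $q_0$, and $q_p\in\QQ_pq_0$ for all $p$, a contradiction.
\end{proof}

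\section{Geometry of numbers over $\QQ_S$}\label{sec:lattices}

For a subspace $L\subset\QQ^n$, let $w_L$ be the wedge product of a basis of $L\cap\ZZ^n$. For $g\in G$ put $d_g(L)=\prod_{p\in S}\|g_pw_L\|$, so that $d_g(0)=d_g(\QQ^n)=1$. If $\gamma\in\Gamma$, then $\gamma w_L\in\ZZ_S^\times w_{\gamma L}$, and the product formula gives $d_{g\gamma}(L)=d_g(\gamma L)$. We may thus define, for a function $f$ on $\QQ_S^n$,
\[
\alpha(g\Gamma)=\sup_L\frac1{d_g(L)},\qquad
\tilde f(g\Gamma)=\sum_{0\ne v\in\ZZ_S^n}f(gv).
\]

\begin{lemma}\label{gon}
Let $f$ be a bounded Borel function with compact support.
\begin{enumerate}
\item[(a)] Only finitely many $L$ have $d_g(L)$ below a given bound, and
$d_g(L\cap M)\,d_g(L+M)\le d_g(L)\,d_g(M)$ for all $L,M$.
\item[(b)] The function $\alpha$ is continuous and proper.
\item[(c)] $|\tilde f|\ll\alpha$.
\item[(d)] $\int_X\tilde f\,d\mu=\int f(v)\,dv$.
\end{enumerate}
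\end{lemma}

\begin{proof}
For $S=\{\infty\}$ these are classical facts. Part (a) is the covolume inequality \cite[Lemma 5.6]{EMM}, (b) is Mahler's criterion, (c) is \cite[Lemma 2]{Sch}, and (d) is Siegel's formula \cite{Si}. We reduce to this case.

Let $G_0=\SL_n(\RR)\times\prod_{p\in S_f}\SL_n(\ZZ_p)$. By strong approximation $G=G_0\Gamma$, so $X=G_0/\SL_n(\ZZ)$. Sending $g\Gamma$, for $g\in G_0$, to $g_\infty\ZZ^n$ defines a proper $\SL_n(\RR)$-equivariant map to the space of real unimodular lattices. It carries $\mu$ to the invariant probability measure. For $g\in G_0$, the number $d_g(L)$ is the covolume of $g_\infty(L\cap\ZZ^n)$. This gives (a) and (b).

For $g\in G_0$, the vectors of $g\ZZ_S^n$ that are integral at all $p\in S_f$ are those of $g\ZZ^n$. So (c) and (d) hold for $f=f_\infty\otimes\bigotimes_{p\in S_f}\mathbf 1_{\ZZ_p^n}$. Rescaling the variable by an element of $\ZZ_S^\times$ does not change $\tilde f$, and after a suitable rescaling any $f$ is dominated by a function of this type. This proves (c), and shows that $f\mapsto\int\tilde f\,d\mu$ is a Radon measure. This measure is $G$-invariant and is carried by the single orbit $\prod_p(\QQ_p^n\setminus0)$. Hence it is a multiple of Haar measure, and the special case shows that the multiple is $1$.
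\end{proof}

\section{From dynamics to counting}\label{sec:count}

In this section we derive Theorem \ref{main} from Theorems \ref{moment} and \ref{equi}. To treat $\mathbf N$ and $\mathbf V$ together, let $m$ be either counting measure on $\ZZ_S^n\setminus0$ or Haar measure on $\QQ_S^n$. In both cases, and for every frame, we have
\begin{equation}\label{eq:bound}
\int_B\int f(a_\tau u(r)v)\,dm(v)\,dr\ll1\qquad(\tau\succeq1)
\end{equation}
when $B$ is compact and $f$ is the indicator function of a compact set. We also have
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}\int_Y\int f(a_\tau u(r)v)\,\omega(r)\,dm(v)\,dr=\int f(v)\,dv\int_Y\omega(r)\,dr
\end{equation}
when $f$ and $\omega$ are continuous with compact support. For Haar measure both assertions are immediate. For counting measure they are Theorems \ref{moment} and \ref{equi} combined with Lemma \ref{gon}(c),(d).

\begin{lemma}\label{upper}
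Let $J\subset\QQ_S$ be compact. For all real numbers $T_p\ge1$,
\[
m\{v:q(v)\in J,\ \|v_p\|\le T_p\text{ for all }p\in S\}\ll\prod_{p\in S}T_p^{n-2}.
\]
\end{lemma}

\begin{proof}
At each place choose a basis $e_1,\dots,e_n$ of isotropic vectors, and a partner for each. This gives $n^{|S|}$ frames. By equivalence of norms we may take $\|v_p\|=\max_i|\langle v_p,e_i\rangle|_p$. Then for every $v$, one of these frames has $|z_p|_p=\|v_p\|$ for all $p$.

Define $\tau=\tau(v)\succeq1$ as follows. Let $\tau_p$ be a power of $1/p$, or of $2$ when $p=\infty$, of least absolute value subject to $|\tau_p|_p\ge\max(1,\|v_p\|)$.

Suppose that $q(v)\in J$. If $\|v_p\|\le1$, then $a_{\tau_p}u(r_p)v_p$ is bounded for $\|r_p\|\le1$. If $\|v_p\|>1$, then $|z_p|_p\asymp|\tau_p|_p$ and $y_p/z_p$ is bounded. For $\|r_p-y_p/z_p\|\le|\tau_p|_p^{-1}$, the vector $a_{\tau_p}u(r_p)v_p$ then has last coordinate of size $\asymp1$, bounded middle coordinate, and bounded value of $q_p$. So it is bounded in this case too.

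It follows that, for fixed $B$ and $f$ as in \eqref{eq:bound},
\[
\int_Bf(a_\tau u(r)v)\,dr\gg|\tau|^{-(n-2)}.
\]
By \eqref{eq:bound}, the set of such $v$ with a given frame and a given $\tau(v)$ has $m$-measure $O(|\tau|^{n-2})$. Now sum over the frames and over $\tau$; the latter sum is a product of geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_\tau$ be the image of $|\tau|^{-(n-2)}m$ under the map $v\mapsto(v/\tau,q(v))\in\QQ_S^n\times\QQ_S$. We show that $m_\tau\to\sigma\otimes d\zeta$ vaguely. Since $\Omega\times I$ is bounded and its boundary is null for the limit, this proves the theorem.

By Lemma \ref{upper}, the measures $m_\tau$ are uniformly bounded on compact sets. Let $m_*$ be a vague limit along a sequence $\tau\to\infty$. On a fixed compact set, the same lemma shows that $\{\|v_p\|<\eps\}$ has $m_\tau$-measure $O(\eps^{n-2})$ once $\eps|\tau_p|_p\ge1$. So $m_*\{v_p=0\}=0$ for every $p$. Moreover $q(v)=\zeta/\tau^2$ on the support of $m_\tau$. Hence $m_*$ is carried by $\CC\times\QQ_S$. The charts of the frames in the last proof cover $\CC$, so it suffices to identify $m_*$ over one chart.

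Take $\varphi\in C_c(\QQ_S^\times\times\QQ_S)$ and $\omega,\psi\in C_c(Y)$ with $\int\psi=1$, and put
\[
f(v)=|z|^{n-2}\,\varphi(z,q(v))\,\psi(y).
\]
This function is continuous, and it has compact support because $x=(q(v)-q(y))/z$. By \eqref{eq:measures}, $\int f\,dv=\int\varphi(z,\zeta)|z|^{n-3}\,dz\,d\zeta$. The substitution $y'=y-zr$ gives
\[
\int_Yf(a_\tau u(r)v)\,\omega(r)\,dr
=|\tau|^{-(n-2)}\,\varphi(z/\tau,q(v))\int_Y\psi(y')\,\omega\Bigl(\frac{y-y'}{z}\Bigr)dy'.
\]
Where $\varphi(z/\tau,q(v))\neq0$ we have $1/z\to0$ uniformly as $\tau\to\infty$. So the last integral equals $\omega(y/z)+o(1)$, and both it and $\omega(y/z)$ vanish unless $y/z$ is bounded. In that case $(v/\tau,q(v))$ lies in a fixed compact set, by the formula for $x$ applied to $v/\tau$.

Now integrate against $m$. Lemma \ref{upper} shows that the error is $o(1)$ in total, and only a fixed compact set contributes. Thus \eqref{eq:limit} yields
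\[
\int\varphi(z,\zeta)\,\omega(y/z)\,dm_*=\int\varphi(z,\zeta)\,\omega(r)\,|z|^{n-3}\,dz\,dr\,d\zeta .
\]
By \eqref{eq:measures}, this says that $m_*=\sigma\otimes d\zeta$ over the chart.
\end{proof}

\section{Equidistribution of expanding translates}\label{sec:equi}

Here we prove Theorem \ref{equi}, assuming Theorem \ref{moment}. We use the measure classification of Ratner \cite{Ra} and Margulis--Tomanov \cite{MT}, in the form given by Tomanov \cite[Theorem 2]{To}; see also \cite[Theorem 4.1]{Gu}. It applies to any group generated by one-parameter unipotent subgroups of the factors of $G$, and in particular to $U$.

\begin{theorem}\label{ratner}
Let $\nu$ be a $U$-invariant ergodic probability measure on $X$. There exist a connected $\QQ$-subgroup $\mathbf P$ of $\SL_n$, a subgroup $P'$ of finite index in $\mathbf P(\QQ_S)$, and $g\in G$, such that $U\subset gP'g^{-1}$ and $\nu$ is the $gP'g^{-1}$-invariant probability measure on $gP'\Gamma/\Gamma$.
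\end{theorem}

If $\mathbf P=\SL_n$, then $P'=G$ and $\nu=\mu$. Otherwise Chevalley's theorem gives a $\QQ$-representation $W$ of $\SL_n$ and a vector $w_0\in W(\QQ)$ such that $\mathbf P$ is the stabilizer of the line through $w_0$. In particular $w_0$ is not fixed by $\SL_n$. Unipotent elements of $\mathbf P(\QQ_S)$ do fix $w_0$, so $\nu$ is carried by
\[
\mathcal S(w_0)=\{g\Gamma: gw_0\text{ is fixed by }U\}.
\]
There are only countably many groups $\mathbf P$. By ergodic decomposition, \emph{a $U$-invariant probability measure that vanishes on all the sets $\mathcal S(w_0)$ is equal to $\mu$.}

Fix such $W$ and $w_0$. For a bounded set $D\subset W^0$ and $\eps>0$ put
\[
O(D,\eps)=\{g\Gamma:(gw_0)^0\in D,\ \|(gw_0)^1\|<\eps\}.
\]
This set is open if $D$ is open in $W^0$.

\begin{proposition}\label{avoid}
Let $q$ be irrational, $K\subset X$ compact, and $B\subset Y$ a box. Then
\[
\lim_{\eps\to0}\ \limsup_{\tau\to\infty}\ \vol\{r\in B:a_\tau u(r)\Gamma\in K\cap O(D,\eps)\}=0 .
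\]
\end{proposition}

\begin{proof}
The orbit $\Gamma w_0$ has bounded denominators outside $S$, so it lies in a discrete subgroup of $W(\QQ_S)$. As $K$ is compact, there is $\delta>0$ such that distinct points of $g\Gamma w_0$ are more than $3\delta$ apart whenever $g\Gamma\in K$. After cutting $D$ into finitely many pieces, we may assume that its diameter is at most $\delta$.

Let $\Xi=\{w\in\Gamma w_0:w^0\in D\}$ and $P_w(r)=a_\tau u(r)w^1$, so that $a_\tau u(r)w=w^0+P_w(r)$. Let $\eps<\delta$. The set to be estimated is
\[
E=\{r\in B:a_\tau u(r)\Gamma\in K,\text{ and }\|P_w(r)\|<\eps\text{ for some }w\in\Xi\}.
\]
By the choice of $\delta$,
\begin{equation}\label{eq:unique}
\text{for each $r\in E$, only one $w\in\Xi$ satisfies $\|P_w(r)\|\le\delta$.}
\end{equation}

Cut $B$ into equal boxes, dividing the sides by $2$ at the real place and by $p$ at each $p\in S_f$, and repeat indefinitely. Call $B$ and the resulting boxes \emph{cells}. Any two cells are nested or disjoint. Say that a cell $Q$ is \emph{small for} $w\in\Xi$ if $\sup_Q\|P_w\|\le\delta$, and that it is \emph{small} if it is small for some $w\in\Xi$. By continuity, every point of $E$ lies in a small cell. So the maximal small cells are disjoint and cover $E$.

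Lemma \ref{irrational} shows that $w^1\ne0$ for all $w\in\Xi$. Since $\Xi$ lies in a discrete subgroup and $D$ is bounded, it follows that $\inf_\Xi\|w^1\|>0$. By Lemma \ref{expand}(b), the cell $B$ is therefore not small once all $|\tau_p|_p$ are large.

For such $\tau$, let $Q$ be a maximal small cell, small for $w$ say. It has a parent $Q^*$, and $\sup_{Q^*}\|P_w\|>\delta$. By \eqref{eq:unique}, we have $\|P_w(r)\|<\eps$ for every $r\in E\cap Q$. The degree of $P_w$ is bounded in terms of $W$, so Lemma \ref{poly} gives
\[
\vol(E\cap Q)\le\eta(\eps/\delta)\vol(Q^*)\ll\eta(\eps/\delta)\vol(Q).
\]
Summing over $Q$, we obtain $\vol(E)\ll\eta(\eps/\delta)\vol(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
We may assume that $\omega\ge0$ and $\int\omega=1$. Let $\mu_\tau$ be the image of $\omega(r)\,dr$ under $r\mapsto a_\tau u(r)\Gamma$. By Theorem \ref{moment}, $\int\alpha^{3/2}\,d\mu_\tau$ is bounded for $\tau\succeq1$. So these measures form a tight family, and $\phi$ is uniformly integrable with respect to them. It remains to show that every weak limit $\nu$ of $\mu_{\tau_j}$, with $\tau_j\to\infty$, is equal to $\mu$.

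Since $u(r')a_\tau u(r)=a_\tau u(r+r'/\tau)$ and $r'/\tau\to0$, the measure $\nu$ is $U$-invariant. So we must show that $\nu(\mathcal S(w_0))=0$. The set $\mathcal S(w_0)$ is a countable union of sets $Z=\{g\Gamma:gw_0\in C\}$, where $C$ is a compact set of $U$-fixed vectors. Fix $C$, and choose a bounded open set $D\subset W^0$ containing $w^0$ for all $w\in C$.

Let $\eps>0$. By Lemma \ref{expand}(a) there is $b\in\QQ_S^\times$ with $\|a_b^{-1}w^1\|<\eps$ for all $w\in C$. Then $Z$ lies in the open set $a_bO(D,\eps)$. Since $a_b^{-1}\mu_\tau=\mu_{\tau/b}$, for every compact $K\subset X$ we get
\begin{align*}
\nu(Z)&\le\liminf_{j\to\infty}\mu_{\tau_j/b}\bigl(O(D,\eps)\bigr)\\
&\le\sup_{\tau\succeq1}\mu_\tau(X\setminus K)+\limsup_{\tau\to\infty}\mu_\tau\bigl(K\cap O(D,\eps)\bigr).
\end{align*}
The last line does not involve $b$. Its second term tends to $0$ with $\eps$ by Proposition \ref{avoid}, and tightness makes its first term as small as we wish. Hence $\nu(Z)=0$.
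\end{proof}

\section{Upper bounds for integrals of $\alpha$}\label{sec:moment}

We now prove Theorem \ref{moment}. Nothing from Sections \ref{sec:count} and \ref{sec:equi} is used. The following lemma is the only step that requires $q$ to be non-exceptional.

\begin{lemma}\label{local}
Let $p\in S$, let $B\subset Y_p$ be a cube, and let $0<s<2$ and $0<i<n$. Then
\[
\lim_{|\tau|_p\to\infty}\int_B\|a_\tau u(r)w\|^{-s}\,dr=0,
\]
uniformly over the decomposable unit vectors $w\in\bigwedge^i\QQ_p^n$.
\end{lemma}

\begin{proof}
Let $|\tau|_p\ge1$ and $E_\eps=\{r\in B:\|a_\tau u(r)w\|<\eps\}$. The group $\SO(q_p)$ fixes no non-zero vector of $\bigwedge^i\QQ_p^n$, as one sees by changing two signs in an orthogonal basis. So Lemmas \ref{expand}(b) and \ref{poly} show that, for fixed $\eps$, $\vol(E_\eps)\to0$ as $|\tau|_p\to\infty$, uniformly in $w$. We claim also that
\begin{equation}\label{eq:codim}
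\vol(E_\eps)\ll\eps^2,
\end{equation}
uniformly in $w$ and $\tau$. The integral in the lemma equals $\int_0^\infty s\eps^{-s-1}\vol(E_\eps)\,d\eps$, so the lemma then follows by dominated convergence.

Let $L$ be the subspace represented by $w$, and let $\iota_v$ denote contraction with the linear form $\langle v,\cdot\rangle$. Take a basis consisting of $e$, $e'$ and vectors of $Y_p$. The monomials of negative weight are those that contain $e'$ but not $e$. They are killed both by $e'\wedge\cdot$ and by $\iota_{e'}$. Therefore
\[
\|e'\wedge w'\|+\|\iota_{e'}w'\|\ll\|a_\tau w'\|\qquad\text{for all }w'\in{\textstyle\bigwedge^i}\QQ_p^n.
\]
Take $w'=u(r)w$ with $r\in B$, and apply the bounded isometry $u(-r)$ of $q_p$ on the left side. This gives $\|\xi(r)\wedge w\|+\|\iota_{\xi(r)}w\|\ll\|a_\tau u(r)w\|$.

Now $\|v\wedge w\|=\dist(v,L)$, while $\|\iota_vw\|$ is the norm of the restriction of $\langle v,\cdot\rangle$ to $L$. Both facts are clear after moving $L$ to a coordinate subspace by a norm-preserving map. The latter norm is comparable to $\dist(v,L^\perp)$, where $L^\perp$ is taken with respect to $q_p$. We conclude that
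\begin{equation}\label{eq:close}
\dist(\xi(r),L)+\dist(\xi(r),L^\perp)\ll\eps\qquad(r\in E_\eps).
\end{equation}
In proving \eqref{eq:codim} we may assume that $\eps$ is small and $E_\eps\ne\emptyset$.

Suppose first that one of $L$ and $L^\perp$, call it $M$, has dimension at most $n-3$. For $r\in E_\eps$, choose $(x,y,z)\in M$ within $O(\eps)$ of $\xi(r)$. Then $z=1+O(\eps)$ and $y/z=r+O(\eps)$. So $E_\eps$ lies within $O(\eps)$ of the projection of $M\cap\{z=1\}$ to $Y_p$. This projection is an affine subspace of dimension at most $n-4=\dim Y_p-2$, and \eqref{eq:codim} follows.

Otherwise $n=\dim L+\dim L^\perp\ge2n-4$. Thus $n=4$, and $Y_p$ is an anisotropic plane. Let $r,r'\in E_\eps$ and $v=\xi(r)-\xi(r')$. Then $\|v\|\ll\|r-r'\|$. The last coordinate of $v$ vanishes, so $q(v)=q(r-r')$. By \eqref{eq:close}, $v$ is within $O(\eps)$ both of a vector of $L$ and of a vector of $L^\perp$, and these two vectors are orthogonal. Hence
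\[
\|r-r'\|^2\ll|q(r-r')|_p\ll|\langle v,v\rangle|_p\ll\eps\|r-r'\|+\eps^2 .
\]
So $E_\eps$ has diameter $O(\eps)$, and \eqref{eq:codim} follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Choose cubes $B_p\subset Y_p$, centred at $0$, with $B\subset\frac12B_\infty\times\prod_{p\in S_f}B_p$. For $\theta_p\in\QQ_p$ define an averaging operator on functions on $X$ by
\[
A_p\phi(g\Gamma)=\frac1{\vol(B_p)}\int_{B_p}\phi(a_{\theta_p}u(r)g\Gamma)\,dr,
\]
where $a_{\theta_p}u(r)$ acts at the place $p$ only. By Lemma \ref{local} we can fix $\theta_p$, with $|\theta_p|_p\ge3$, so that the average of $\|a_{\theta_p}u(r)w\|^{-s}$ over $B_p$ is at most $\|w\|^{-s}/(2n)$ for all non-zero decomposable $w$ of degree $0<i<n$.

Choose $\kappa\ge1$ such that the elements $h=a_{\theta_p}u(r)$, for $p\in S$ and $r\in B_p$, change norms in the exterior powers by a factor between $\kappa^{-1}$ and $\kappa$. Put $\beta=1/(2\kappa^2)$ and
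\[
F_g(L)=\frac{\beta^{\,i(n-i)}}{d_g(L)}\quad(i=\dim L),\qquad F(g\Gamma)=\max_LF_g(L).
\]
Then $F\asymp\alpha$.

Call $L$ \emph{dominant} for $g$ if $F_g(L)\ge\kappa^{-2}F(g\Gamma)$. There is at most one dominant subspace of each dimension. Indeed, let $L\neq M$ have dimension $i$, and write $\dim(L+M)=i+j$ with $j\ge1$. By Lemma \ref{gon}(a),
\[
F_g(L)F_g(M)\le\beta^{2j^2}F_g(L\cap M)F_g(L+M)\le\beta^2F(g\Gamma)^2<\kappa^{-4}F(g\Gamma)^2 .
\]
For $h$ as above, a subspace that maximizes $F_{hg}$ is dominant for $g$. Hence
\[
F(hg\Gamma)^s\le1+\sum_LF_{hg}(L)^s,
\]
where the sum runs over the at most $n-1$ non-zero proper subspaces that are dominant for $g$. Averaging over $r\in B_p$ gives
\[
A_p(F^s)\le1+\tfrac12F^s\qquad(p\in S).
\]
By induction, any product of the operators $A_p$ takes $F^s$ to a function bounded by $F^s+2$.

Finally, for $\theta=\theta_p$ and $k\ge1$,
\[
a_\theta u(r_k)\cdots a_\theta u(r_1)=a_{\theta^k}\,u\bigl(r_1+r_2/\theta+\dots+r_k/\theta^{k-1}\bigr).
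\]
Fix $r_2,\dots,r_k\in B_p$. As $r_1$ runs over $B_p$, the argument of $u$ runs over a translate of $B_p$. This translate equals $B_p$ if $p$ is finite, and contains $\frac12B_\infty$ if $p=\infty$. So for $\tau=(\theta_p^{k_p})_{p\in S}$ with all $k_p\ge1$,
\[
\int_BF(a_\tau u(r)\Gamma)^s\,dr\ll\Bigl(\prod_{p\in S}A_p^{k_p}\Bigr)(F^s)(\Gamma)\le F(\Gamma)^s+2 .
\]
An arbitrary $\tau\succeq1$ differs from such an element by a factor in a fixed compact subset of $\QQ_S^\times$. This changes $F$ by a bounded factor only.
\end{proof}

\section{A counterexample for irregular sets}\label{sec:example}

The proof of Theorem \ref{main} is complete. We end by justifying the last sentence of Remark \ref{rem:HLM}. Let $q$ be irrational and non-exceptional, let $I$ be a product of intervals of positive measure, and fix $p\in S_f$. At the other places we take unit balls.

\begin{proposition}
There is a positive continuous function $\rho_p$ on the unit sphere of $\QQ_p^n$, invariant under $\ZZ_p^\times$, for which $\limsup_{\tau\to\infty}\mathbf N(\tau)/\mathbf V(\tau)<1$.
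\end{proposition}

\begin{proof}
Enumerate the rational lines $\ell_j$ of $\QQ_p^n$, and choose small $\delta_j\in p^\ZZ$. Let $C$ be the closed set of unit vectors at distance more than $\delta_j$ from $\ell_j$ for every $j$. Put $\rho_p=1/(1+\dist(\cdot,C))$, so that $\Omega_p=p\ZZ_p^n\cup C$. No dilate of $C$ contains a rational vector. Hence $\mathbf N(\tau)$ is the same as for $\Omega_p=p\ZZ_p^n$.

The unit vectors within $\delta_j$ of $\ell_j$ fill $O(\delta_j^{-1})$ balls of radius $\delta_j$. On each of these balls some partial derivative of $q_p$ is bounded below. So, for every interval $J$, the unit vectors outside $C$ with $q_p(v)\in J$ have volume $O(\vol(J)\sum_j\delta_j^{n-2})$. If the sum is small enough, then $C\neq\emptyset$, and for large $\tau$ the volume $\mathbf V(\tau)$ is at least half of its value for $\Omega_p=\ZZ_p^n$. Theorem \ref{main}, applied to these two balls, gives $\limsup\mathbf N/\mathbf V\le2p^{2-n}<1$.
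\end{proof}

\end{document}
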